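\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Er}{E_{\rm r}}
\newcommand{\Esp}{E_{\rm sp}}

\begin{document}
\title{Uniform error exponents of universal channel coding\\ for general output alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a family of memoryless channels with a finite input alphabet and an arbitrary output alphabet. We ask which error exponents one code can guarantee on the whole family, with a correction term independent of the channel. We prove a random coding bound and a sphere packing bound for this problem, with no assumption on the family. They give a necessary and sufficient condition for attaining, at all rates, any target exponent whose slope in the rate is at least $-1$. Under list decoding the condition is exact for every target and each single rate. The bounds also determine the reliability function of every nondegenerate family at high rates. For exponential families we attain the Csisz\'ar--K\"orner exponent on the entire parameter space, with an explicit polynomial factor. Hayashi's theorem gave a strictly smaller exponent, for each parameter separately. For families specified by a class of positive posteriors, the Csisz\'ar--K\"orner exponent is uniformly attainable exactly when the class has finite fat-shattering dimension at every scale.
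\end{abstract}

\section{Introduction}
A receiver usually observes real-valued signals whose gain, noise law and distortion are only partly known. The block length and the code have to be fixed beforehand. A useful error bound should therefore hold, at one block length, for all channels that may occur.

For finite alphabets, Csisz\'ar and K\"orner \cite{CK} constructed codes of rate $R$ and composition $P$ whose error probability satisfies
\begin{equation}
e_W\le e^{-n(\Er(R,P,W)-\delta_n)}\quad\text{for every channel }W. \label{CK}
\end{equation}
The exponent $\Er$ is optimal above the critical rate, and $\delta_n\to0$ does not depend on $W$. Hayashi \cite[Theorem 1]{H} treated general output alphabets, for exponential families and other smooth parametric families. His exponent is smaller than $\Er$, and his limit is taken for each parameter separately. Feder and Lapidoth \cite{FL} attain the random coding exponent on families that can be approximated by subexponentially many channels, and do so uniformly when the approximation is uniform. Merhav \cite{Me} and, recently, Elkayam and Feder \cite{EF} compete with classes of decoding metrics of subexponential complexity. All of these are sufficient conditions.

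Some condition is needed. Kesten \cite{Ke} showed that with an infinite output alphabet even the usual formula for the compound capacity can fail. The general formula of Loyka and Charalambous \cite{LC} assumes that the receiver knows the channel. This leaves two questions. (1) Which exponents can be attained uniformly on an arbitrary family? (2) For which families does \eqref{CK} remain true?

For the first question, we show that the classical random coding and sphere packing bounds hold for every family after one change. The least mutual information over a relative entropy neighborhood of the family is replaced by the information that a receiver can learn from pilots, uniformly over that neighborhood. The resulting bounds match in the senses stated in Theorems \ref{T1} and \ref{T2}. Theorem \ref{T1} also gives an exact criterion for the second question. Theorems \ref{T3} and \ref{T4} answer that question explicitly for exponential families and for families given by a class of posteriors.

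Our encoder combines the packing lemma \cite{CK} with Hayashi's average over permutations \cite{Ha1,H}. The decoder is different. Sending pilots does not work, because $o(n)$ pilots are atypical with probability $e^{-o(n)}$ and a linear number of them costs rate (compare \cite{FL}). Instead, we score a candidate codeword by letting every small set of its positions act as pilots for the other positions. The score is a $U$-statistic, and we prove a large deviation bound for it that is uniform over all channels. For the converse, we show that any decoder can be simulated, on a suitable channel, from a scalar quantization that carries essentially no more than the learnable information.

Section \ref{s2} fixes notation, and Section \ref{s3} states the results. Sections \ref{s4}, \ref{s5} and \ref{s6} give the encoder, the large deviation bound and the decoders. Sections \ref{s7}, \ref{s8} and \ref{s9} prove the theorems. Two auxiliary lemmas are proved in the appendices.

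\section{Preliminary}\label{s2}
\subsection{Information quantities}
Let $\cX$ have $d\ge2$ elements, let $\cY$ be any measurable space, and put $\cZ:=\cX\times\cY$. A channel $W=(W_x)_{x\in\cX}$ is a collection of probability measures on $\cY$. A DMC is a channel with a finite output alphabet. A \emph{quantizer} is a measurable map into a finite set. A quantizer $\kappa$ on $\cY$ turns $W$ into a DMC $\kappa W$.

Let $\Delta$ be the set of distributions on $\cX$. Unless we say otherwise, an input distribution $P$ has $P_{\min}:=\min_xP(x)>0$. We write $P\times W$ for the joint law, $I(P,W)$ for the mutual information, and $D(V\|W|P):=\sum_xP(x)D(V_x\|W_x)$. Logarithms are natural, and $D_\alpha$ is the R\'enyi relative entropy. Define
\begin{align*}
I_\alpha(P,W)&:=\inf_Q\sum_xP(x)D_\alpha(W_x\|Q),\\
\Er(R,P,W)&:=\sup_{0<\rho\le1}\rho\,\bigl(I_{1/(1+\rho)}(P,W)-R\bigr).
\end{align*}
For a DMC, $\Er$ equals the exponent $\min_V\{D(V\|W|P)+|I(P,V)-R|^+\}$ of \eqref{CK}; see \cite{Cs95}.

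We use the following fact from \cite{Na}. For $\alpha=1/(1+\rho)$, the infimum is attained by a measure $Q$ equivalent to $\sum_xP(x)W_x$, and
\begin{equation}
f(x|y):=P(x)\,e^{(1-\alpha)D_\alpha(W_x\|Q)}\Bigl(\frac{dW_x}{dQ}(y)\Bigr)^{\alpha} \label{tilt}
\end{equation}
is a distribution in $x$ for $Q$-almost every $y$. We call it the \emph{tilted posterior}. For any measurable $f:\cY\to\Delta$, put
\[
\psi_x(\rho,f,W):=-\log\int\Bigl(\frac{P(x)}{f(x|y)}\Bigr)^{\rho}W_x(dy).
\]
Since $1-\alpha\rho=\alpha$ and $I_\alpha\le\log d$, the tilted posterior satisfies
\begin{equation}
\psi_x=\rho D_\alpha(W_x\|Q)\in\Bigl[0,\frac{\log d}{P_{\min}}\Bigr],\qquad \sum_xP(x)\psi_x=\rho I_\alpha(P,W). \label{psi}
\end{equation}

Let $\beta\in\Delta$ be the posterior of $X$ given $Y$. By Jensen's inequality, $I_\alpha$ is at least Sibson's information $I^{\rm S}_\alpha=-\frac1\rho\log\EE\,e^{-\rho D_\alpha(\beta\|P)}$. As $\alpha\uparrow1$, Dini's theorem shows that $D_\alpha(\beta\|P)$ converges uniformly on $\Delta$ to the bounded function $D(\beta\|P)$. Hence $I^{\rm S}_\alpha\to I$ uniformly in $W$, and
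\begin{equation}
\inf\{\Er(R,P,W): I(P,W)\ge R+c\}>0\quad\text{for every }c>0. \label{pos}
\end{equation}

Finally, let $P\in\Delta$ be arbitrary and let $U$ be a DMC with information density $\imath=\log(\beta(X)/P(X))$. Put
\[
\sigma(P,U):=\EE\bigl|\imath-\EE[\imath|X]\bigr|,\qquad
\Lambda(P):=\{I(P,U):U\text{ is a DMC with }\sigma(P,U)=0\}.
\]
Thus $\Lambda(P)$ collects the mutual informations of channels with zero dispersion.

\begin{lemma}\label{Lzero}
The set $\Lambda(P)$ is finite and contains $0$. It equals $\{0,H(P)\}$ when $d=2$. If $P_i\to P$, $\sigma(P_i,U_i)\to0$ and $I(P_i,U_i)\to C$, then $C\in\Lambda(P)$.
\end{lemma}

The proof is in Appendix \ref{A1}.

\subsection{Exponential families and posterior classes}
An \emph{exponential family of channels} with $k$ parameters \cite{H} has densities
\[
w_{\theta,x}(y)=w_{0,x}(y)\,e^{\langle\theta,g_x(y)\rangle-\varphi_x(\theta)},\qquad\theta\in\Theta\subset\RR^k.
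\]
We allow $\Theta$ to contain every $\theta$ for which the normalization is finite. Gaussian fading, multi-antenna Gaussian and Poisson channels with finitely many inputs are examples.

A \emph{posterior class} is a set $\cF$ of measurable maps $f:\cY\to\Delta$ with two properties. It is closed under the reweighting $f(x|y)\mapsto a_xf(x|y)/\sum_{x'}a_{x'}f(x'|y)$ with $a_x>0$. For measurability, every member is also the pointwise limit of a sequence from a fixed countable subset. Let $\cW(\cF)$ consist of all channels whose posterior has a version in $\cF$. This family does not depend on $P$.

The class $\cF$ \emph{$\gamma$-shatters} $y_1,\dots,y_N$ if there are $x_0\in\cX$ and numbers $t_i$ such that every $b\in\{\pm1\}^N$ has an $f_b\in\cF$ with
\begin{equation}
b_i\,(f_b(x_0|y_i)-t_i)\ge\gamma\qquad(i=1,\dots,N). \label{shatter}
\end{equation}
The supremum of such $N$ is the \emph{fat-shattering dimension} at scale $\gamma$.

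\subsection{Learnable information}
A \emph{predictor with $m$ pilots} is a measurable function $q(x|y,z^m)$ that is a distribution in $x$ and is bounded below by a positive constant. With $z_i=(x_i,y_i)$, put
\[
h_q(z_0,\dots,z_m):=\log\frac{q(x_0|y_0,z_1,\dots,z_m)}{P(x_0)},\qquad
G(q,P,V):=\int h_q\,d(P\times V)^{m+1}.
\]
The \emph{learnable information} of a set $\cV$ of channels is
\[
J(P,\cV):=\sup_{m,q}\ \inf_{V\in\cV}G(q,P,V),\qquad J(P,\emptyset):=\infty .
\]
For nonempty $\cV$ we have $0\le J(P,\cV)\le\inf_{V\in\cV}I(P,V)$.

\begin{lemma}\label{Llearn}
For every quantizer $\kappa$ on $\cY\times\cZ^m$,
\[
J(P,\cV)\ge\inf_{V\in\cV}\EE\,I\bigl(P,\kappa(\cdot,S)V\bigr),\qquad S\sim(P\times V)^m.
\]
In particular, $J(P,\cV)=\inf_{V\in\cV}I(P,V)$ when $\cY$ is finite.
\end{lemma}

The proof is in Appendix \ref{A2}.

\section{Main results}\label{s3}
\subsection{Exponential evaluation for an arbitrary family}
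Let $\cW$ be any nonempty set of channels. An \emph{$(R,P)$-code sequence} consists of codes $\Phi_n$ of length $n$ with $M_n\ge e^{nR-o(n)}$ codewords, all of one type $P_n$, where $P_n\to P$. A decoder of list size $L$ outputs at most $L$ messages and errs if the transmitted message is not among them. Unless a list size is mentioned, it is $1$. We write $e_W(\Phi_n)$ for the average error probability. Our upper bounds also hold for the maximal error probability.

A \emph{target} is a bounded function $E:\cW\to[0,\infty)$. Following \cite{CK}, we call it \emph{uniformly attainable at $(R,P)$} if there are an $(R,P)$-code sequence and $\delta_n\to0$ with
\[
e_W(\Phi_n)\le e^{-n(E(W)-\delta_n)}\quad\text{for all $n$ and all }W\in\cW.
\]
For any real function $E$ on $\cW$, define the neighborhood
\[
\cB_P(E):=\{V: D(V\|W|P)\le E(W)\text{ for some }W\in\cW\}.
\]

\begin{theorem}\label{T1}
Let $\cW$ be any family, $E$ a target, and $R>0$.
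\begin{enumerate}
\item If $J(P,\cB_P(E-t))\ge R+t/L$ for all $t>0$, then $E$ is uniformly attainable at $(R,P)$ with list size $L$.
\item $E$ is uniformly attainable at $(R,P)$ with some list size $e^{o(n)}$ if and only if
\begin{equation}
J(P,\cB_P(E-t))\ge R\quad\text{for all }t>0. \label{cond}
\end{equation}
\item Let $(E_R)_{R\ge R_0}$, $R_0>0$, be targets such that $R+E_R(W)$ is nondecreasing in $R$ for each $W$. Then $E_R$ is uniformly attainable at $(R,P)$ for all $R\ge R_0$, with list size $1$, if and only if $E_R$ satisfies \eqref{cond} for all $R\ge R_0$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{s7}. Part 3 applies to $E_R=\Er(R,P,\cdot)$, so it characterizes the families on which \eqref{CK} holds at all rates. For finite $\cY$, part 1 and Lemma \ref{Llearn} recover \eqref{CK}.

Next we drop the restriction on the composition. The \emph{reliability function} $E^*(R)$ of $\cW$ is the supremum of $\liminf_n-\frac1n\log\sup_{W\in\cW}e_W(\Phi_n)$ over all code sequences with $M_n\ge e^{nR-o(n)}$. For constants $r\ge0$, put
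\[
J_P(r):=J(P,\cB_P(r)),\qquad C:=\sup_PJ_P(0),
\]
\[
\Esp(R,P):=\inf\{r\ge0:J_P(r)<R\},\qquad \Esp(R):=\sup_P\Esp(R,P).
\]
We call $\cW$ \emph{nondegenerate} if $C\notin\Lambda(P)$ for every limit point $P\in\Delta$ of a sequence $P_i$ with $J_{P_i}(0)\to C$.

\begin{theorem}\label{T2}
For every family and all $0<R'<R$,
\begin{equation}
\sup_P\inf_{r\ge0}\bigl\{r+|J_P(r)-R|^+\bigr\}\le E^*(R)\le\Esp(R'). \label{rel}
\end{equation}
In particular, $E^*(R)=0$ for $R>C$. If $\cW$ is nondegenerate, there is $R_0<C$ such that
\[
E^*(R)=\Esp(R)>0\quad\text{for }R_0<R<C.
\]
When $d=2$, every family with $0<C<\log2$ is nondegenerate.
\end{theorem}

The proof is in Section \ref{s8}. Some nondegeneracy is needed even for a single DMC. For the pentagon channel with transition probabilities $1/2$, $\Esp$ is infinite below $C=\log\frac52$, while $E^*$ is finite above the zero-error capacity $\log\sqrt5$ \cite{Lo}.

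\begin{example}[A smooth family with no uniform exponent]
Let $\cX=\{\pm1\}$, $\cY=[0,1]$, and $w_{\theta,x}(y)\propto1+\frac x2\sin\theta y$ for $\theta\ge1$. The mutual information is bounded away from zero. By the Riemann--Lebesgue lemma, as $\theta\to\infty$ the value $G(q,P,W_\theta)$ of any predictor tends to its value on a channel whose output is independent of its input. That value is at most $0$. Hence $C=0$, so smoothness alone gives no uniform bound.
\end{example}

\begin{example}[Erasures that reveal the channel]
Let $\cX=\{0,1\}$, $\cY=[0,1)\cup\{1,2,\dots\}$ and $0<\lambda<1$. With probability $\lambda$, the channel $W_j$ outputs the integer $j$. Otherwise it outputs a uniform point of $[0,1)$ whose $j$th binary digit is the input. Each $W_j$ is equivalent to the binary erasure channel $U_\lambda$. Put $r_1:=-\log(1-\lambda)$. Then
\[
J_P(r)=\begin{cases}\min\{I(P,U):D(U\|U_\lambda|P)\le r\},&r<r_1,\\ 0,&r\ge r_1.\end{cases}
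\]
Indeed, for $r<r_1$ every channel within $r$ of $W_j$ outputs $j$ with probability bounded away from zero. Apply Lemma \ref{Llearn} to the quantizer that reads $j$ from the pilots and then reports the $j$th digit or an erasure. This gives the lower bound, and $J\le\inf I$ gives the upper bound. For $r\ge r_1$, the neighborhood contains each $W_j$ conditioned on $[0,1)$. Since the Rademacher functions tend weakly to zero, the argument of the previous example gives $J_P(r)=0$.

With $P$ uniform, Theorem \ref{T2} yields $\min\{r_1,\Er(R,P,U_\lambda)\}\le E^*(R)\le r_1$. Thus nothing is lost at high rates. If $\lambda<1/3$, however, $r_1<\Er(0,P,U_\lambda)=\log\frac2{1+\lambda}$. At low rates $E^*(R)$ is then exactly $r_1$, below the random coding exponent of every member. So it matters what can be learned on the neighborhood, and not only on the family itself.
\end{example}

\subsection{Families that attain the Csisz\'ar--K\"orner exponent}
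\begin{theorem}\label{T3}
Let $R>0$.
\begin{enumerate}
\item Let $\{W_\theta\}$ be an exponential family with $k$ parameters. For every $n$ and every type $P$ of length $n$ with $P_{\min}>0$, some code with $\lfloor e^{nR}\rfloor$ codewords of type $P$ satisfies
\[
e_{W_\theta}\le4(n+1)^{d^2+d}(nd^2)^{k+d+1}\,e^{-n\Er(R,P,W_\theta)}\quad\text{for all }\theta\in\Theta.
\]
For any $P$, the target $\Er(R,P,\cdot)$ is uniformly attainable at $(R,P)$.
\item This target is also uniformly attainable on any family that is totally bounded in total variation. On a countable union of such families, one $(R,P)$-code sequence satisfies $\liminf_n-\frac1n\log e_W\ge\Er(R,P,W)$ for each member $W$.
\end{enumerate}
\end{theorem}

Part 2 is a routine net argument in the spirit of \cite{FL}. We include it because it covers Conditions D and F of \cite{H}, so that Theorem \ref{T3} contains all of \cite[Theorem 1]{H}. With its best threshold, that theorem gives the exponent
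\[
\max_{0\le s\le1}\frac{s}{1+s}\bigl(I^{\rm S}_{1-s}(P,W)-R\bigr).
\]
Whenever this is positive, $\Er$ is strictly larger. For a maximizer $s\le\frac12$, the choice $\rho=s/(1-s)$ gains a factor $\frac{1+s}{1-s}$. For a maximizer $s>\frac12$, the choice $\rho=1$ gains a factor of at least $2$.

\begin{theorem}\label{T4}
Let $\cF$ be a posterior class. If its fat-shattering dimension is finite at every scale, then $\Er(R,P,\cdot)$ is uniformly attainable on $\cW(\cF)$ at every $(R,P)$. If the dimension is infinite at some scale and the members of $\cF$ are strictly positive, then for every $P$ this fails at some $R>0$.
\end{theorem}

Theorems \ref{T3} and \ref{T4} are proved in Section \ref{s9}.

\begin{example}[Monotone likelihood ratio]
Monotone functions from $\RR$ to $[0,1]$ have fat-shattering dimension $O(1/\gamma)$. Hence \eqref{CK} holds simultaneously for all binary-input channels on $\RR$ with a monotone likelihood ratio. These include every log-concave additive noise with unknown gain, followed by an unknown monotone distortion.
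\end{example}

\section{Method of types and universal encoder}\label{s4}
Let $T\subset\cX^n$ be the class of a type $P_n$. Recall that $P_n^n(T)\ge(n+1)^{-d}$, and that $P^n(T)=e^{-o(n)}$ when $P_n\to P$. A \emph{metric} is a measurable function $u:\cX^n\times\cY^n\to[-\infty,\infty)$ that is unchanged when both arguments are permuted in the same way. Its decoder outputs the $L$ messages of largest metric, with ties broken by index. The next lemma adapts the argument of \cite{Ha1,H} to such decoders.

\begin{lemma}\label{Lenc}
Put $c_{n,L}:=2^{L+1}(n+1)^{d^{L+1}}$. For every $M$ there are $x(1),\dots,x(M)\in T$ with the following property. Suppose that a metric satisfies $\sum_{x^n\in T}e^{u(x^n,y^n)}\le\Gamma|T|$ for all $y^n$. Then, on every channel $W$, message $i$ has error probability at most
\[
\int\min\Bigl\{1,\ c_{n,L}\bigl(M\Gamma e^{-u(x(i),y^n)}\bigr)^L\Bigr\}\,W^n_{x(i)}(dy^n).
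\]
\end{lemma}

\begin{IEEEproof}
Draw $2M$ words independently and uniformly from $T$. Let $S_i$ be the group of permutations that fix $x(i)$. Its orbits $O$ on $T^L$ are determined by joint types, so there are at most $(n+1)^{d^{L+1}}$ of them. Let $N_i(O)$ count the $L$-tuples of distinct indices other than $i$ whose words form an element of $O$, and put
\[
A_i:=\sum_ON_i(O)\,|T|^L/|O|.
\]
Then $\EE A_i\le(2M)^L(n+1)^{d^{L+1}}$. By Markov's inequality, some realization has at least $M$ indices with $A_i\le c_{n,L}M^L$. We keep $M$ of these, which can only decrease each $A_i$.

If message $i$ is missed, $L$ other messages have a metric at least as large. So, where $u(x(i),y^n)>-\infty$, the indicator of an error is at most
\[
\min\Bigl\{1,\ e^{-Lu(x(i),y^n)}\sum_{j_1,\dots,j_L}\prod_{l=1}^Le^{u(x(j_l),y^n)}\Bigr\},
\]
with the sum over distinct indices other than $i$. Permuting $y^n$ by an element of $S_i$ changes neither its law nor $u(x(i),y^n)$. We average over $S_i$ and move the average inside the minimum by concavity. The averaged sum is
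\[
\sum_O\frac{N_i(O)}{|O|}\sum_{(\tilde x_1,\dots,\tilde x_L)\in O}\prod_{l=1}^Le^{u(\tilde x_l,y^n)}\le A_i\Gamma^L.
\]
This proves the lemma.
\end{IEEEproof}

\section{Uniform large deviation bound for $U$-statistics}\label{s5}
For a bounded measurable $h:\cZ^\ell\to\RR$, let $\bar h(z^n)$ be the average of $h(z_{i_1},\dots,z_{i_\ell})$ over all tuples of distinct indices. Large deviations of such statistics under a fixed law are known \cite{ES}. We need a bound that takes effect at the same $n$ for all channels. The proof conditions on the rare event, as in \cite{Cs84}, and then on a few coordinates, as in \cite{RT,BGK}.

\begin{lemma}\label{Lld}
Fix $h$, numbers $B,\eta>0$, and types $P_n\to P$. There is $n_0$ such that the following holds for all $n\ge n_0$, all channels $W$, all $r\in[0,B]$ and all $a\in\RR$. If $\int h\,d(P\times V)^\ell\ge a$ whenever $D(V\|W|P)\le r$, then every $x^n$ of type $P_n$ satisfies
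\[
W^n_{x^n}\{y^n:\bar h(x^n,y^n)\le a-\eta\}\le e^{-n(r-\eta)}.
\]
\end{lemma}

\begin{IEEEproof}
Suppose that the conclusion fails. All terms $o(\cdot)$ below are uniform in $W$, $r$ and $a$. Put $\nu_*:=P\times W$ and $A:=\{z^n:x^n\in T,\ \bar h(z^n)\le a-\eta\}$. Let $Z^n$ have the exchangeable law $\nu:=\nu_*^n(\,\cdot\,|A)$. The probability in the lemma is the same for all $x^n\in T$, so
\[
D(\nu\|\nu_*^n)=-\log\nu_*^n(A)\le n(r-\eta)+o(n).
\]
Let $\nu_j$ and $\tilde\nu_j$ be the conditional laws, given $Z^j$, of $Z_{j+1}$ and of $(Z_{j+1},\dots,Z_{j+\ell})$. They exist because $\nu$ has a density with respect to a product measure. Put $c_j:=\EE D(\nu_j\|\nu_*)$. Exchangeability and convexity show that $c_j$ is nondecreasing, and the chain rule gives $\sum_{j=0}^{n-1}c_j=D(\nu\|\nu_*^n)$. With $N:=\lfloor\sqrt n\rfloor$, it follows that $c_{\ell N}\le r-\eta+o(1)$.

Hence, for large $n$, some $j\le\ell(N-1)$ has $c_{j+\ell}-c_j\le B/N$. Every marginal of $\tilde\nu_j$ is $\nu_j$, so
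\[
\EE D(\tilde\nu_j\|\nu_j^\ell)=\sum_{i=0}^{\ell-1}c_{j+i}-\ell c_j\le\ell B/N.
\]
We can therefore fix a value of $Z^j$ for which
\[
D(\nu_j\|\nu_*)+\sqrt N\,D(\tilde\nu_j\|\nu_j^\ell)\le r-\eta+o(1).
\]
Write $\nu_j=P'\times V$. The distribution $P'$ is the type of the $n-j$ remaining inputs, so $P'=P+o(1)$. Thus $D(V\|W|P)\le r-\eta+o(1)$. By Pinsker's inequality, $\tilde\nu_j$ is within $o(1)$ of $(P\times V)^\ell$ in total variation.

Given this value of $Z^j$, we still have $\bar h(Z^n)\le a-\eta$ almost surely. A fraction at most $\ell j/n=o(1)$ of the tuples in $\bar h$ meets the first $j$ coordinates, and every other tuple has law $\tilde\nu_j$. Hence $\int h\,d(P\times V)^\ell\le a-\eta+o(1)$. For large $n$, this contradicts the hypothesis.
\end{IEEEproof}

\section{Universal decoder}\label{s6}
\subsection{Arbitrary family}
Given predictors $q_1,\dots,q_K$ with $m$ pilots each, we use the metric
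\begin{equation}
u(x^n,y^n):=(n-m)\max_{1\le j\le K}\bar h_{q_j}(x^n,y^n). \label{metric}
\end{equation}

\begin{lemma}\label{Lkraft}
For $n>m$, this metric satisfies the hypothesis of Lemma \ref{Lenc} with $\Gamma=K/P^n(T)$.
\end{lemma}

\begin{IEEEproof}
Fix $y^n$ and a predictor $q$. For a permutation $\pi$, put
\[
u_\pi:=\sum_{i>m}h_q(z_{\pi(i)},z_{\pi(1)},\dots,z_{\pi(m)}).
\]
Summing first over the letters $x_{\pi(i)}$ with $i>m$ gives $\sum_{x^n}P^n(x^n)e^{u_\pi}=1$. The average of $u_\pi$ over $\pi$ is $(n-m)\bar h_q$, so $\sum_{x^n}P^n(x^n)e^{(n-m)\bar h_q}\le1$ by convexity. Add the $K$ inequalities, and use that $P^n$ is constant on $T$.
\end{IEEEproof}

\subsection{Class of posteriors}
Let $\cG$ be a class of measurable maps $\cY\to\Delta$ for which $\sup_{f\in\cG}\prod_if(x_i|y_i)$ is measurable. Its Shtarkov sum \cite{Sh} is
\[
\Gamma_n(\cG):=\sup_{y^n}\sum_{x^n}\sup_{f\in\cG}\prod_{i=1}^nf(x_i|y_i).
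\]
The next decoder maximizes over $\cG$. Related envelopes of metrics appear in \cite{Me,EF}.

\begin{lemma}\label{Lclass}
There is a code with $M$ codewords of type $P_n$ such that, for all $W$, all $f\in\cG$ and all $\rho\in(0,1]$,
\[
e_W\le\frac{4(n+1)^{d^2}\Gamma_n(\cG)}{P^n(T)}\,M^\rho\exp\Bigl(-n\sum_xP_n(x)\psi_x(\rho,f,W)\Bigr).
\]
\end{lemma}

\begin{IEEEproof}
Apply Lemma \ref{Lenc} with $L=1$, $e^u=\sup_{f\in\cG}\prod_if(x_i|y_i)/P(x_i)$ and $\Gamma=\Gamma_n(\cG)/P^n(T)$. Use $\min\{1,ab\}\le ab^\rho$ for $a\ge1$, and bound the supremum from below by the term of the given $f$. The integral then factorizes.
\end{IEEEproof}

\section{Error exponent}\label{s7}
This section proves Theorem \ref{T1}.

\subsection{Direct part}
Assume the hypothesis of part 1. Fix types $P_n\to P$ and $\eta>0$. Let $B>0$ be an upper bound on $E$, and put $K:=\lceil B/\eta\rceil$. For $j=1,\dots,K$, choose a predictor $q_j$ with
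\[
G(q_j,P,V)\ge R+j\eta/L-\eta\quad\text{for all }V\in\cB_P(E-j\eta).
\]
By adding unused pilots, we may assume that all $q_j$ have the same $m$. We use the encoder of Lemma \ref{Lenc} with $M=\lceil e^{nR}\rceil$, and the metric \eqref{metric}.

Put $\bar h:=\max_j\bar h_{q_j}$ and $a_j:=R+j\eta/L-2\eta$. Fix $W\in\cW$ and a transmitted codeword. For $n$ beyond a threshold independent of $W$, Lemma \ref{Lld} with $r=E(W)-j\eta$ gives
\[
\Pr\{\bar h\le a_j\}\le e^{-n(E(W)-j\eta-\eta)}\qquad(1\le j\le K).
\]
When $r<0$ this bound is trivial. By Lemma \ref{Lkraft}, on the event $\bar h>a_j$ the integrand in Lemma \ref{Lenc} is at most $e^{-n(j\eta-2L\eta)+o(n)}$. Split the integral into the events $\bar h\le a_1$, $a_j<\bar h\le a_{j+1}$ for $1\le j<K$, and $\bar h>a_K$. Since $K\eta\ge E(W)$, each event contributes at most
\[
e^{-n(E(W)-(2L+2)\eta)+o(n)},
\]
with $o(n)$ independent of $W$. Letting $\eta\to0$ slowly with $n$ proves part 1.

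If \eqref{cond} holds, then the hypothesis of part 1 holds at rate $R-B/L$ for every $L>B/R$, because $\cB_P(E-t)$ is empty for $t>B$. Letting $L\to\infty$ slowly proves sufficiency in part 2.

In part 3, we have $E_R-t\le E_{R+s}-(t-s)$ for $0<s<t$. So \eqref{cond} at rate $R+s$ gives $J(P,\cB_P(E_R-t))\ge R+s$. Let $s\uparrow t$ and apply part 1 with $L=1$. This proves sufficiency in part 3.

\subsection{Converse part}
We first replace a block decoder by a scalar quantizer. The argument resembles the proofs of the regularity lemma by entropy increments \cite{Tao} and by random sampling \cite{Is}.

\begin{lemma}\label{Lreg}
Let $\cV\ne\emptyset$, let $\phi$ be a quantizer on $\cY^n$, and let $\epsilon>0$. There are $V\in\cV$ and a quantizer $\kappa$ on $\cY$ such that
\[
I(P,\kappa V)\le J(P,\cV)+\epsilon,\qquad I(X^n;F\,|\,\hat Y^n)\le\epsilon,
\]
where $(X^n,Y^n)\sim(P\times V)^n$, $F:=\phi(Y^n)$ and $\hat Y_i:=\kappa(Y_i)$.
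\end{lemma}

\begin{IEEEproof}
For $s\in\cZ^m$, let $\kappa_m(y,s)$ be the table of the values of $\phi$ on all $n$-tuples formed from $y$ and the $m$ outputs in $s$. This is a quantizer. Put $i_m:=\EE\,I(P,\kappa_m(\cdot,S)V)$ with $S\sim(P\times V)^m$. For a pair $(X,Y)\sim P\times V$ independent of $S$,
\[
H(P)-i_m=H(X\,|\,\kappa_m(Y,S),S).
\]
More pilots only enlarge the table, so $i_m$ is nondecreasing and lies in $[0,\log d]$. Fix an integer $N$. By Lemma \ref{Llearn}, some $V\in\cV$ has $i_{nN}\le J(P,\cV)+1/N$. For this $V$, choose $m\le n(N-1)$ with $i_{m+n}-i_m\le(\log d)/N$.

Take $(X^n,Y^n)$ independent of $S$, and put $\hat Y_i:=\kappa_m(Y_i,S)$. Then $H(X^n|\hat Y^n,S)=n(H(P)-i_m)$. Let $S^{(i)}$ consist of $S$ and the pairs $(X_j,Y_j)$ with $j\ne i$. The variables $X^{i-1}$, $\hat Y^n$, $F$ and $S$ are functions of $S^{(i)}$ and $\kappa_{m+n-1}(Y_i,S^{(i)})$. The chain rule therefore gives
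\[
H(X^n|\hat Y^n,F,S)\ge n(H(P)-i_{m+n-1}).
\]
Thus $I(X^n;F|\hat Y^n,S)\le(n\log d)/N$, and some $s$ satisfies
\[
I(P,\kappa_m(\cdot,s)V)+\sqrt N\,I(X^n;F|\hat Y^n,S=s)\le J(P,\cV)+\frac1N+\frac{n\log d}{\sqrt N}.
\]
Both terms on the left are nonnegative, and $J(P,\cV)\le\log d$. For large $N$, the quantizer $\kappa:=\kappa_m(\cdot,s)$ has both required properties.
\end{IEEEproof}

Now let $E'$ be a bounded function on $\cW$ with $J:=J(P,\cB_P(E'))<R$. We claim that for every $(R,P)$-code sequence with list size $L_n=e^{o(n)}$, there are $W_n\in\cW$ with
\begin{equation}
e_{W_n}(\Phi_n)\ge e^{-n(E'(W_n)+o(1))}. \label{conv}
\end{equation}
The choice $E'=E-t$ then proves necessity in parts 2 and 3. The proof below also applies along any subsequence of block lengths.

Put $\gamma:=(R-J)/3$. Apply Lemma \ref{Lreg} to $\cV=\cB_P(E')$ and the decoder $\phi$ of $\Phi_n$, with $\epsilon=\min\{\gamma,P_{\min}^n/n\}$. We obtain $V_n$ and $\kappa$; put $U:=\kappa V_n$. The conditional law $\tilde\phi$ of $F$ given $\hat Y^n$ is a randomized list decoder for the DMC $U$. Denote its error probability by $e_U$. Since
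\[
I(X^n;F|\hat Y^n)=\sum_{x^n}P^n(x^n)\,D\bigl(P_{\hat Y^nF|X^n=x^n}\,\big\|\,U^n_{x^n}\times\tilde\phi\bigr),
\]
each of these relative entropies is at most $1/n$. By Pinsker's inequality, $e_{V_n}(\Phi_n)\ge e_U-n^{-1/2}$.

We apply the usual strong converse argument to $U$, with constants independent of its output alphabet. Given $X=x$, the information density of $(P,U)$ has mean in $[0,-\log P_{\min}]$. Its variance is at most $1/P_{\min}$, because $p\log^2p\le1$ on $[0,1]$. Given a codeword, the sum of the $n$ information densities therefore has mean at most $n(J+\gamma+o(1))$ and variance at most $n/P_{\min}$. Splitting at the level $n(J+2\gamma)$ and using Chebyshev's inequality gives
\[
1-e_U\le O(1/n)+L_ne^{n(J+2\gamma)}/M_n\to0.
\]
Hence $e_{V_n}(\Phi_n)\to1$.

Finally we change the measure, as in Haroutunian's proof \cite{Har}. Choose $W_n\in\cW$ with $D(V_n\|W_n|P)\le E'(W_n)$. The data processing inequality for the error event gives
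\[
e_{V_n}(\Phi_n)\log\frac1{e_{W_n}(\Phi_n)}-\log2\le nD(V_n\|W_n|P_n)\le n(E'(W_n)+o(1)).
\]
Since $E'$ is bounded, \eqref{conv} follows. This completes the proof of Theorem \ref{T1}.

\section{Reliability function at high rates}\label{s8}
This section proves Theorem \ref{T2}.

\subsection{The two bounds}
The constant $E:=\inf_r\{r+|J_P(r)-R|^+\}$ satisfies $J_P(E-t)\ge R+t$ for $0<t\le E$. So Theorem \ref{T1} gives the lower bound in \eqref{rel}.

For the upper bound, pass from an arbitrary code to its largest subcode of constant composition. This changes the size, and increases the error probability on each channel, by a factor of at most $(n+1)^d$. Append $\lceil\epsilon n\rceil$ copies of each input letter to every codeword, and let the decoder ignore them. Along a subsequence, the new types converge to some $P$ with $P_{\min}>0$. For small $\epsilon$, the new rate is at least $R'$. Then \eqref{conv}, applied to constants $r$ with $J_P(r)<R'$, gives $E^*(R)\le(1+d\epsilon)\Esp(R')$. Let $\epsilon\to0$.

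If $q$ has $m$ pilots and $D(V\|W|P)\le r$, Pinsker's inequality gives
\[
|G(q,P,V)-G(q,P,W)|\le\|h_q\|_\infty\sqrt{2(m+1)r}.
\]
Hence $J_P(r)\to J_P(0)$ as $r\to0$, and $\Esp(R)>0$ for $R<C$.

\subsection{The slope of $J_P$}
The bounds meet if $J_P(r)$ falls steeply enough near $r=0$. To show this, we perturb the channel given by Lemma \ref{Lreg}.

\begin{lemma}\label{Lpert}
Let $\cV\ne\emptyset$, let $q$ be a predictor, and let $\epsilon>0$. There are $V\in\cV$ and a quantizer $\kappa$ with $I(P,\kappa V)\le J(P,\cV)+\epsilon$ such that
\[
G(q,P',V')\le I(P',\kappa V')+\epsilon
\]
whenever $P'\times V'$ has a density with respect to $P\times V$ that is at most $2$ and depends only on $(x,\kappa(y))$.
\end{lemma}

\begin{IEEEproof}
Changing $\log q$ by at most $\epsilon/2$, we may assume that $q$ takes finitely many values. Let it have $n-1$ pilots, placed at positions $1,\dots,n-1$. Let $\phi(y^n)$ be the table of the distributions $q(\cdot|y_n,z^{n-1})$ for all $x^{n-1}$. Apply Lemma \ref{Lreg} with $2^{-n-1}\epsilon$ in place of $\epsilon$.

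Write $I'$ for mutual informations under $(P'\times V')^n$. The conditional law of $F$ given $(X^n,\hat Y^n)$ is unchanged, and the probabilities of $(X^n,\hat Y^n)$ grow by a factor of at most $2^n$. Using the old law of $F$ given $\hat Y^n$ as a reference, we obtain $I'(X^n;F|\hat Y^n)\le2^nI(X^n;F|\hat Y^n)\le\epsilon/2$. The prediction is a function of $(F,X^{n-1})$, so
\[
G(q,P',V')\le I'(X_n;F|X^{n-1})\le I(P',\kappa V')+I'(X^n;F|\hat Y^n).
\]
This proves the lemma.
\end{IEEEproof}

Assume that $\cW$ is nondegenerate. By Lemma \ref{Lzero} and the compactness of $\Delta$, there are $c>0$ and $\zeta\in(0,C)$ such that
\[
\sigma(P,U)\ge4c\quad\text{whenever }J_P(0)\ge C-\zeta\text{ and }|I(P,U)-C|\le2\zeta .
\]
Choose $r_0\in(0,\zeta/2]$ with $r_0+\sqrt{2r_0}\le c/4$. We claim that
\begin{equation}
J_P(r+c\tau/2)\le J_P(r)-c\tau \label{step}
\end{equation}
whenever $r\le r_0$, $J_P(r)\ge C-\zeta$ and $0<\tau\le\min\{1,c/4,\zeta/c\}$.

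Fix a predictor $q$ and $0<\epsilon<\zeta$. Take $V\in\cB_P(r)$ and $\kappa$ from Lemma \ref{Lpert}, and put $U:=\kappa V$. If $I(P,U)<C-2\zeta$, then $I(P,U)\le J_P(r)-c\tau$, and we put $V':=V$. Otherwise let $\imath$ be the information density of $(P,U)$, and define
\[
s:={\rm sign}(\imath-\EE[\imath|X]),\qquad \chi:=\tfrac12(\EE[s|X]-s),\qquad dV'_x:=(1+\tau\chi)\,dV_x .
\]
Here $\chi$ is a function of $(x,\kappa(y))$ with $|\chi|\le1$, $\EE[\chi|X]=0$ and $\EE[\chi\imath]=-\sigma(P,U)/2$. So $V'$ is a channel, and $D(V'\|V|P)\le\tau^2$. Using the output law of $U$ as a reference, we get
\[
I(P,\kappa V')\le I(P,U)+\tau\EE[\chi\imath]+\tau^2\le J_P(r)+\epsilon-c\tau .
\]
Choose $W\in\cW$ with $D(V\|W|P)\le r$. Under $P\times V$, the mean of the negative part of $\log(dV_X/dW_X)$ is at most the total variation distance, hence at most $\sqrt{r/2}$. Therefore
\[
D(V'\|W|P)\le r+\tau\,\EE\Bigl|\log\frac{dV_X}{dW_X}\Bigr|+\tau^2\le r+\tau(r+\sqrt{2r})+\tau^2\le r+c\tau/2 .
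\]
In both cases, $V'\in\cB_P(r+c\tau/2)$ and $G(q,P,V')\le J_P(r)-c\tau+2\epsilon$. Since $q$ and $\epsilon$ are arbitrary, \eqref{step} follows.

Iterating \eqref{step} in small steps gives
\begin{equation}
J_P(r)\ge J_P(r')+2(r'-r)\quad\text{if }0\le r\le r'\le r_0\text{ and }J_P(r')\ge C-\zeta. \label{slope}
\end{equation}
Put $R_0:=C-2r_0\ge C-\zeta$, and let $R_0<R'<R$. By \eqref{slope}, $J_P(r_0)\le R_0$ for every $P$. Hence $E':=\Esp(R',P)\le r_0$. Letting $r'\uparrow E'$ in \eqref{slope} gives $J_P(E'-t)\ge R'+2t$ for $0<t\le E'$. So the constant $E:=E'-(R-R')$ satisfies $J_P(E-t)\ge R+t$ for $0<t\le E$. It follows that $E\le\Esp(R)$ and, by Theorem \ref{T1}, that $E\le E^*(R)$.

Taking the supremum over $P$, we find that both $E^*(R)$ and $\Esp(R)$ lie between $\Esp(R')-(R-R')$ and $\Esp(R')$. Letting $R'\uparrow R$ shows that they are equal.

\subsection{Binary input}
Let $d=2$ and $0<C<\log2$. Given a predictor $q$, apply Lemma \ref{Lpert} to $\cW$ with the uniform input distribution. The resulting DMC $\kappa V$ has $H(X|\hat Y)\ge\log2-C-\epsilon$ under the uniform input. By concavity, $H(X|\hat Y)\ge2P_{\min}(\log2-C-\epsilon)$ under any input $P$. Since $P$ has density at most $2$ with respect to the uniform distribution, the lemma yields
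\[
J_P(0)\le H(P)-2P_{\min}(\log2-C).
\]
A limit point $P$ of a maximizing sequence therefore has $P_{\min}>0$ and $0<C<H(P)$. By Lemma \ref{Lzero}, $\cW$ is nondegenerate. This completes the proof of Theorem \ref{T2}.

\section{Exponential families and posterior classes}\label{s9}
\subsection{Proof of Theorem \ref{T3}}
Put $k':=k+d+1$ and $\cX(y):=\{x:w_{0,x}(y)>0\}$. We may discard the null set on which $\cX(y)$ is empty. For $x\in\cX(y)$, let
\[
v(x,y):=(g_x(y),\ \log w_{0,x}(y),\ e_x)\in\RR^{k'},
\]
where $e_x$ is the $x$th unit vector of $\RR^d$. For $\xi\in\RR^{k'}$, let $f_\xi(\cdot|y)$ be the distribution on $\cX(y)$ proportional to $e^{\langle\xi,v(x,y)\rangle}$. The class $\cG:=\{f_\xi\}$ contains every tilted posterior \eqref{tilt} of the family. Suprema over it are measurable by continuity in $\xi$. By Lemma \ref{Lclass} and \eqref{psi}, part 1 follows once we show
\begin{equation}
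\Gamma_n(\cG)\le(nd^2)^{k'}. \label{sht}
\end{equation}
For bounds on such sums in binary logistic regression, see \cite{CPZ}. We prove \eqref{sht} with the Gumbel representation of $f_\xi$.

Fix $y^n$, and let $\gamma_{i,x}$ be independent standard Gumbel variables. Let $\hat x_i(\xi)$ maximize $\langle\xi,v(x,y_i)\rangle+\gamma_{i,x}$ over $x\in\cX(y_i)$. Then $\Pr\{\hat x^n(\xi)=x^n\}=\prod_if_\xi(x_i|y_i)$. Choose any parameter $\xi(x^n)$ for each $x^n$. Almost surely, ties occur only on at most $n\binom d2$ hyperplanes of $\RR^{k'}$, and none of the chosen parameters lies on them. The word $\hat x^n(\xi)$ is constant on each open cell of this arrangement. There are at most $(n\binom d2+1)^{k'}\le(nd^2)^{k'}$ cells. Hence
\[
\sum_{x^n}\prod_if_{\xi(x^n)}(x_i|y_i)=\EE\,\bigl|\{x^n:\hat x^n(\xi(x^n))=x^n\}\bigr|\le(nd^2)^{k'},
\]
which proves \eqref{sht}.

For part 2, fix $\epsilon\in(0,1)$. Let $E^\epsilon(W)$ be the supremum of $\sum_xP(x)\psi_x(\rho,f,W)-\rho R$ over $\rho\in(0,1]$ and $f\ge\epsilon/d$. Mixing the tilted posterior with the uniform distribution shows that $E^\epsilon\ge\Er+\log(1-\epsilon)$. For such $f$, the integrand in $\psi_x$ lies in $[P_{\min},d/\epsilon]$. So $\psi_x$ is bounded and Lipschitz in $W$ for total variation, with constants independent of $\rho$ and $f$. Finitely many pairs $(\rho,f)$, chosen at the points of a fine net, therefore attain $E^\epsilon$ to within $\epsilon$ on the whole family. Apply Lemma \ref{Lclass} to this finite class, for which $\Gamma_n(\cG)\le|\cG|$, and let $\epsilon\to0$ slowly. For a countable union, use the code for the union of the first $i(n)$ families, with $i(n)\to\infty$ slowly.

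\subsection{Proof of Theorem \ref{T4}}
Suppose first that the dimension is finite at every scale. We use the covering bound of Alon, Ben-David, Cesa-Bianchi and Haussler \cite{ABCH}. For a $[0,1]$-valued class with this property and any fixed $\epsilon>0$, the restrictions to $n$ points have an $\epsilon$-cover in the maximum norm of size $e^{O(\log^2n)}$, uniformly in the points.

Let $\cG$ consist of the normalized powers $f^\alpha/\sum_xf(x|\cdot)^\alpha$ with $f\in\cF$ and $\alpha\in[\frac12,1]$. Since $\cF$ is closed under reweighting, $\cG$ contains every tilted posterior of $\cW(\cF)$. The normalized power is uniformly continuous on $\Delta\times[\frac12,1]$. So, for each $y^n$, we can split $\cG$ into $e^{O(\log^2n)}$ parts, within each of which all values $f(x|y_i)$ vary by at most $\epsilon$. Each part contributes at most $(1+d\epsilon)^n$ to the Shtarkov sum. Since $\epsilon$ is arbitrary, $\Gamma_n(\cG)=e^{o(n)}$. Lemma \ref{Lclass} and \eqref{psi} give the first assertion.

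Now suppose that \eqref{shatter} holds with a fixed $\gamma$ for every $N$, and that the $f_b$ are strictly positive. Put $\eta:=\gamma P_{\min}/16$ and $c:=\eta^2/8$. Define
\[
p_b(x):=\frac1N\sum_if_b(x|y_i),\qquad W_{b,x}:=\sum_i\frac{f_b(x|y_i)}{Np_b(x)}\,\delta_{y_i}.
\]
The posterior $\beta_b$ of $W_b$ is a reweighting of $f_b$, so $W_b\in\cW(\cF)$. By the pigeonhole principle, there is a set $A_N\subset\{\pm1\}^N$, of density bounded below independently of $N$, with two properties. All $p_b$ with $b\in A_N$ lie within $\eta$, in the maximum norm, of one of them, denoted by $\bar p$. All $I(P,W_b)$ with $b\in A_N$ lie in one interval $[I_0,I_0+c]$ of a fixed finite partition. We restrict to infinitely many $N$ with the same $I_0$.

Fix a predictor $q$ with $m$ pilots. Let $b$ be uniform on $A_N$, and let $S$ be the pilots drawn from $P\times W_b$. Since $S$ takes at most $(dN)^m$ values, $H(b|S)\ge N\log2-O(\log N)$. By Fano's inequality, for large $N$ any estimates of the $b_i$ from $S$ have average error probability at least $1/4$. By \eqref{shatter}, any estimate $\hat f$ based on $S$ therefore satisfies
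\begin{equation}
\EE\,\frac1N\sum_i\|f_b(\cdot|y_i)-\hat f(\cdot|y_i)\|_1\ge\gamma/4. \label{fano}
\end{equation}

Take $\hat f(x|y_i)\propto q(x|y_i,S)\bar p(x)/P(x)$. If $Q_b$ is the output law of $W_b$, then
\[
\tfrac1Nf_b(x|y_i)=Q_b(y_i)\,\beta_b(x|y_i)\,p_b(x)/P(x).
\]
Compare this vector with $Q_b(y_i)q(x|y_i,S)\bar p(x)/P(x)$. The inequality $\bigl\|\frac a{\|a\|}-\frac{a'}{\|a'\|}\bigr\|\le2\frac{\|a-a'\|}{\|a\|}$ gives
\[
\tfrac1N\|f_b(\cdot|y_i)-\hat f(\cdot|y_i)\|_1\le\frac{2Q_b(y_i)}{P_{\min}}\Bigl(\|\beta_b(\cdot|y_i)-q(\cdot|y_i,S)\|_1+\eta\Bigr).
\]
With \eqref{fano}, this shows $\EE\|\beta_b(\cdot|Y)-q(\cdot|Y,S)\|_1\ge\eta$ for a fresh output $Y\sim Q_b$. By Pinsker's and Jensen's inequalities,
\[
\EE[I(P,W_b)-G(q,P,W_b)]\ge\eta^2/2=4c .
\]
Hence $\cV:=\{W\in\cW(\cF):I(P,W)\ge I_0\}$ satisfies $0\le J(P,\cV)\le I_0-3c$. Put $R:=I_0-c>0$. By \eqref{pos}, there is $t>0$ with $\Er(R,P,\cdot)\ge t$ on $\cV$, so $\cV\subset\cB_P(\Er(R,P,\cdot)-t)$. Thus \eqref{cond} fails, and Theorem \ref{T1} gives the second assertion.

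\section{Conclusion}
The random coding and sphere packing bounds extend to every family of channels with a finite input alphabet, once mutual information is replaced by learnable information. On exponential families, and on posterior classes of finite fat-shattering dimension, the theorem of Csisz\'ar and K\"orner holds with its full exponent and its uniformity.

Two limitations remain. For ordinary decoding at a single low rate, our bounds need not meet; that problem contains the open problem of the reliability function of one DMC. Also, $J$ involves a supremum over the number of pilots, so for a general family it is not a single-letter expression.

\appendices
\section{Proof of Lemma \ref{Lzero}}\label{A1}
Let $\omega$ be the law of the posterior $\beta$ on $\Delta$. Its mean is $P$. For $P(x)>0$, put $b_x:=P(x)^{-1}\int\beta(x)\log\beta(x)\,d\omega$. With sums over the support of $P$,
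\[
I=H(P)+\sum_xP(x)b_x,\qquad\sigma=\sum_x\int\beta(x)\,|\log\beta(x)-b_x|\,d\omega .
\]
These formulas define weakly continuous functions on the compact set of all laws on $\Delta$. Continuity where $P(x)=0$ holds because the $x$th term of $\sigma$ is at most $2\int\beta(x)|\log\beta(x)|\,d\omega$.

If $\sigma=0$, then almost surely $\beta(x)\in\{0,a_x\}$ for all $x$, where $a_x:=e^{b_x}$. So $\beta$ is determined by its support, and $\omega$ comes from a DMC. Passing to a weak limit proves the last assertion of the lemma.

Suppose that two laws with mean $P$ and $\sigma=0$, with constants $a$ and $a'$, give positive probability to the same collection of supports $A$. Then $\sum_{x\in A}a'_x=1$ for each such $A$, so
\[
\sum_xP(x)\frac{a'_x}{a_x}=\int\sum_{x:\beta(x)>0}a'_x\,d\omega=1.
\]
Jensen's inequality gives $\sum_xP(x)\log(a'_x/a_x)\le0$, and by symmetry equality holds. Thus $I$ is determined by the collection of supports, and $\Lambda(P)$ is finite. A channel with constant output shows that $0\in\Lambda(P)$.

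Let $d=2$. If the full support occurs, then both $a_x$ are less than $1$, so no singleton occurs and $I=0$. Otherwise the output determines the input, and $I=H(P)$.

\section{Proof of Lemma \ref{Llearn}}\label{A2}
Let $\kappa$ take $K$ values. Use the first $m$ pilots as $S$, and take $m'$ further pilots. Let $N(x,c)$ count the further pilots with input $x$ and quantized output $c$, and put $N(c):=\sum_xN(x,c)$. For $c=\kappa(y,S)$, predict by Laplace's rule
\[
q(x|c):=\frac{N(x,c)+1}{N(c)+d}\ge\frac1{m'+d}.
\]
Condition on $S$, and let $p$ be the joint law of $(X,\kappa(Y,S))$. A binomial variable $N$ with parameters $(l,t)$ satisfies $t\,\EE[1/(N+1)]\le1/(l+1)$. Jensen's inequality and two uses of this bound give
\[
\EE\sum_{x,c}p(x,c)\log\frac{p(x|c)}{q(x|c)}
\le\log\sum_cp(c)\,\EE\,\frac{N(c)+d}{N(c)+1}
\le\log\Bigl(1+\frac{(d-1)K}{m'+1}\Bigr).
\]
The average of the left side over $S$ is $\EE\,I(P,\kappa(\cdot,S)V)-G(q,P,V)$. The right side does not depend on $V$ and tends to zero as $m'\to\infty$.

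\begin{thebibliography}{99}
\bibitem{CK} I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge Univ. Press, 2011.
\bibitem{H} M. Hayashi, ``Universal channel coding for general output alphabet,'' arXiv:1502.02218.
\bibitem{FL} M. Feder and A. Lapidoth, ``Universal decoding for channels with memory,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, 1998.
\bibitem{Me} N. Merhav, ``Universal decoding for arbitrary channels relative to a given class of decoding metrics,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{EF} N. Elkayam and M. Feder, ``Universal decoding via the pairwise error probability,'' arXiv:2609.27887, 2026.
\bibitem{Ke} H. Kesten, ``Some remarks on the capacity of compound channels in the semicontinuous case,'' \emph{Inform. Control}, vol. 4, 1961.
\bibitem{LC} S. Loyka and C. D. Charalambous, ``A general formula for compound channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
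\bibitem{Ha1} M. Hayashi, ``Universal coding for classical-quantum channel,'' \emph{Commun. Math. Phys.}, vol. 289, 2009.
\bibitem{Cs95} I. Csisz\'ar, ``Generalized cutoff rates and R\'enyi's information measures,'' \emph{IEEE Trans. Inf. Theory}, vol. 41, 1995.
\bibitem{Na} B. Nakibo\u{g}lu, ``The Augustin capacity and center,'' \emph{Probl. Inf. Transm.}, vol. 55, 2019; arXiv:1803.07937.
\bibitem{Lo} L. Lov\'asz, ``On the Shannon capacity of a graph,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
\bibitem{ES} P. Eichelsbacher and U. Schmock, ``Large deviations of $U$-empirical measures in strong topologies and applications,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol. 38, 2002.
\bibitem{Cs84} I. Csisz\'ar, ``Sanov property, generalized $I$-projection and a conditional limit theorem,'' \emph{Ann. Probab.}, vol. 12, 1984.
\bibitem{RT} P. Raghavendra and N. Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. SODA}, 2012.
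\bibitem{BGK} M. Berta, L. Gavalakis, and I. Kontoyiannis, ``A third information-theoretic approach to finite de Finetti theorems,'' in \emph{Proc. ISIT}, 2024.
\bibitem{Sh} Yu. M. Shtarkov, ``Universal sequential coding of single messages,'' \emph{Probl. Inf. Transm.}, vol. 23, 1987.
\bibitem{Tao} T. Tao, ``Szemer\'edi's regularity lemma revisited,'' \emph{Contrib. Discrete Math.}, vol. 1, 2006.
\bibitem{Is} Y. Ishigami, ``A simple regularization of hypergraphs,'' arXiv:math/0612838.
\bibitem{Har} E. A. Haroutunian, ``Bounds for the exponent of the probability of error for a semicontinuous memoryless channel,'' \emph{Probl. Inf. Transm.}, vol. 4, 1968.
\bibitem{CPZ} H. Chardon, R. Pathak, and N. Zhivotovskiy, ``Beyond modern asymptotics for log-likelihood ratios in logistic regression,'' arXiv:2608.02507, 2026.
\bibitem{ABCH} N. Alon, S. Ben-David, N. Cesa-Bianchi, and D. Haussler, ``Scale-sensitive dimensions, uniform convergence, and learnability,'' \emph{J. ACM}, vol. 44, 1997.
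\end{thebibliography}

\end{document}
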